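# A short proof of the Rogers–Ramanujan exact sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capparelli, Lepowsky and Milas lifted the Rogers–Ramanujan recursion to an exact sequence of principal subspaces of the level one standard $A_1^{(1)}$-modules. We prove their theorem directly from the definition of the vertex operators. Both principal subspaces have bases indexed by finite multisets of nonnegative integers. In these bases the first map adjoins a $0$. The second map kills the multisets containing a $0$ and subtracts $1$ from every entry of the others. Exactness follows at once. The proof uses no presentation, difference-two basis, Jacobi identity or dimension count.

## 1. The theorem

We use the lattice realization and the conventions of [CLM]. Let $\langle\alpha,\alpha\rangle=2$ and $P=\frac12\mathbb Z\alpha$, and put
$$
M=\mathbb C[\alpha(-1),\alpha(-2),\dots],\qquad V_P=\bigoplus_{\mu\in P}Me^\mu .
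$$
For $k\ge1$, the operator $\alpha(-k)$ acts on $M$ by multiplication, and $\alpha(k)=2k\,\partial/\partial\alpha(-k)$. For $\lambda=c\alpha\in P$, put $\lambda(k)=c\,\alpha(k)$. The operator $e^\lambda$ sends $fe^\mu$ to $fe^{\lambda+\mu}$. The vertex operator of $e^\lambda$ is defined, for $f\in M$, by
$$
Y(e^\lambda,z)\,fe^\mu
=z^{\langle\lambda,\mu\rangle}
\exp\Big(\sum_{k\ge1}\frac{\lambda(-k)}{k}z^k\Big)
\exp\Big(-\sum_{k\ge1}\frac{\lambda(k)}{k}z^{-k}\Big)f\,e^{\lambda+\mu}. \tag{1}
$$

Write $Y(e^\alpha,z)=\sum_{m\in\mathbb Z}x_\alpha(m)z^{-m-1}$. For $j=0,1$, the level one standard module $L(\Lambda_j)=\bigoplus_{n\in\mathbb Z}Me^{(n+j/2)\alpha}$ has highest weight vector $v_j=e^{j\alpha/2}$. Its *principal subspace* is
$$
W(\Lambda_j)=\operatorname{span}\{x_\alpha(m_1)\cdots x_\alpha(m_n)v_j:\ n\ge0,\ m_i\in\mathbb Z\}.
$$

The intertwining operator $\mathcal Y(e^{\alpha/2},z)=Y(e^{\alpha/2},z)e^{i\pi\alpha/2}$ acts on $Me^{n\alpha}$ as $(-1)^nY(e^{\alpha/2},z)$. Let $o=o(e^{\alpha/2}):L(\Lambda_0)\to L(\Lambda_1)$ be its coefficient of $z^0$.

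**Theorem** ([CLM, Theorem 4.1]). *The operators $e^{\alpha/2}$ and $o$ restrict to an exact sequence*
$$
0\longrightarrow W(\Lambda_1)\xrightarrow{\ e^{\alpha/2}\ }W(\Lambda_0)\xrightarrow{\ o\ }W(\Lambda_1)\longrightarrow0 .
$$

## 2. Earlier proofs, and what is new

The difficult point is exactness in the middle. The proofs known to me follow one of two routes.

**Through a presentation.** The proof in [CLM] uses the Jacobi identity to show that $o$ commutes with the $x_\alpha(m)$. It then translates exactness into a statement about the annihilator of $v_0$ in $\mathbb C[x_\alpha(-1),x_\alpha(-2),\dots]$. It finishes by quoting the theorem of Feigin and Stoyanovsky [FS] that this ideal is generated by the coefficients of $\big(\sum_{m<0}x_\alpha(m)z^{-m-1}\big)^2$.

Calinescu, Lepowsky and Milas [CalLM1] later proved that presentation by a minimal counterexample argument, and gave another proof in [CalLM2]. A short proof, using the symmetric polynomial model of the dual space from [FS], is given by B. Feigin and E. Feigin [FF, Lemmas 1.1 and 2.1]. There the quadratic relations bound the character from above. The action of the Heisenberg algebra by power sums bounds it from below.

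**Through a difference-two basis.** One straightens monomials in the $x_\alpha(m)$ until consecutive indices differ by at least two. One then proves that the resulting monomials are linearly independent, as Georgiev [G] does with intertwining operators. Kawasetsu [K, Theorem 4 and §7] deduces the exact sequence, in much greater generality, from such bases. His last step is short, and the work lies in the basis theorem.

**The present proof.** Both routes first determine all relations among the vectors $x_\alpha(m_1)\cdots x_\alpha(m_n)v_j$. We avoid that problem by working with free polynomial generators $h_1,h_2,\dots$ of $M$. The proof rests on two observations.

1. Multiplying a vector-valued power series by a nonzero polynomial does not change the span of its coefficients. So the Vandermonde factor in a product of vertex operators can be cancelled, which identifies $W(\Lambda_j)$. This replaces the presentation theorem or the difference-two basis theorem.
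2. In the resulting basis, both maps send basis vectors to basis vectors or to zero. This proves all parts of the theorem at once, including the fact that the maps land in the stated spaces.

The ingredients have antecedents. Formulas (3)–(5) below are instances of the standard normal-ordering computation [FLM], and a form of (5) is recorded in [CLM, §3] before being set aside. The statement of our Lemma is dual to the functional model of [FS]. It also follows from the work of Cai and Jing [CJ, §3.3], who use raising operators to expand difference-two monomials unitriangularly in the $h_k$.

What is new, to my knowledge, is the cancellation proof of the Lemma and the derivation of the theorem from the explicit formulas (6) and (7). The proof below uses no cited result.

## 3. Proof of the theorem

### Step 1. Coordinates

Define $h_k\in M$ by
$$
H(x)=\exp\Big(\sum_{k\ge1}\frac{\alpha(-k)}{k}x^k\Big)=\sum_{k\ge0}h_kx^k .
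$$
Then $h_0=1$. For $k\ge1$, the element $h_k$ is $\alpha(-k)/k$ plus a polynomial in $\alpha(-1),\dots,\alpha(-k+1)$. Hence $h_1,h_2,\dots$ are algebraically independent.

For $j\in\{0,1\}$ and integers $n,k_1,\dots,k_n\ge0$, define the *bracket*
$$
[k_1,\dots,k_n]_j=h_{k_1}\cdots h_{k_n}\,e^{(n+j/2)\alpha}.
$$
It depends only on the multiset of entries. Brackets of distinct multisets are linearly independent, because the exponent of $e$ records $n$ and the monomial in $h_1,h_2,\dots$ records the nonzero entries. The brackets with $n$ entries are the coefficients of
$$
G_j(x_1,\dots,x_n)=H(x_1)\cdots H(x_n)\,e^{(n+j/2)\alpha}
=\sum_{k_1,\dots,k_n\ge0}[k_1,\dots,k_n]_j\,x_1^{k_1}\cdots x_n^{k_n}.
$$

For $\lambda=a\alpha/2$, the second exponential in (1) is $\exp\big(-a\sum_kz^{-k}\partial/\partial\alpha(-k)\big)$. By Taylor's formula, this is the ring homomorphism $\alpha(-k)\mapsto\alpha(-k)-az^{-k}$. It therefore sends
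$$
H(x)\longmapsto\exp\Big(-a\sum_{k\ge1}\frac{(x/z)^k}{k}\Big)H(x)=(1-x/z)^aH(x). \tag{2}
$$
Insert (2) in (1), applying operators coefficientwise in the $x_i$. For $a=2$ the prefactor on $G_j$ is $z^{2n+j}$. For $a=1$ the prefactor on $G_0$, including the sign in $\mathcal Y$, is $(-z)^n$. We obtain
$$
Y(e^\alpha,z)\,G_j(x_1,\dots,x_n)=z^j\prod_{i=1}^n(z-x_i)^2\cdot G_j(z,x_1,\dots,x_n), \tag{3}
$$
$$
\mathcal Y(e^{\alpha/2},z)\,G_0(x_1,\dots,x_n)=H(z)^{1/2}\prod_{i=1}^n(x_i-z)\cdot G_1(x_1,\dots,x_n). \tag{4}
$$
Here $H(z)^{1/2}\in1+zM[[z]]$ is the first exponential in (1) for $\lambda=\alpha/2$.

### Step 2. The spaces

**Lemma.** *The brackets $[k_1,\dots,k_n]_j$, with $n\ge0$ and $k_1\ge\dots\ge k_n\ge0$, form a basis of $W(\Lambda_j)$.*

*Proof.* For $n=0$ we have $G_j=v_j$. Applying (3) repeatedly gives
$$
Y(e^\alpha,x_1)\cdots Y(e^\alpha,x_n)\,v_j=D\cdot G_j(x_1,\dots,x_n),
\qquad D=(x_1\cdots x_n)^j\prod_{r<s}(x_r-x_s)^2. \tag{5}
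$$
By definition, the coefficients of the left side, for all $n$, span $W(\Lambda_j)$. So $W(\Lambda_j)$ lies in the span of the brackets.

Conversely, let $\varphi$ be a linear functional on $V_P$ that vanishes on $W(\Lambda_j)$. Applying $\varphi$ to the coefficients of (5) gives $D\cdot\varphi(G_j)=0$ in $\mathbb C[[x_1,\dots,x_n]]$. This ring is an integral domain and $D\ne0$, so $\varphi(G_j)=0$. Thus every such $\varphi$ kills every bracket, and the brackets lie in $W(\Lambda_j)$. They are linearly independent by Step 1. ∎

### Step 3. The maps

Since $h_0=1$,
$$
e^{\alpha/2}\,[k_1,\dots,k_n]_1=[k_1,\dots,k_n,0]_0 . \tag{6}
$$
The right side of (4) contains no negative powers of $z$, so its constant term is found by setting $z=0$. This gives $o\,G_0=x_1\cdots x_n\,G_1$, that is,
$$
o\,[k_1,\dots,k_n]_0=
\begin{cases}
0&\text{if some }k_i=0,\\
[k_1-1,\dots,k_n-1]_1&\text{otherwise.}
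\end{cases} \tag{7}
$$

Divide the basis of $W(\Lambda_0)$ into two classes: the brackets that have an entry $0$, and those that do not. The empty bracket $v_0$ is in the second class. By (6), $e^{\alpha/2}$ maps the basis of $W(\Lambda_1)$ bijectively onto the first class. By (7), $o$ kills the first class and maps the second bijectively onto the basis of $W(\Lambda_1)$. Hence the sequence is exact. ∎

## 4. Consequences

The proof of the theorem is complete. We now recover the remaining results of [CLM, §4] and record an integral refinement.

Let $\chi_j(x,q)=\operatorname{tr}_{W(\Lambda_j)}x^{\alpha/2}q^{L(0)}$ be the graded dimension by charge and weight. Here $e^{c\alpha}$ has charge $c$ and weight $c^2$, while $\alpha(-k)$, and hence $h_k$, has charge $0$ and weight $k$. Put $(q)_n=(1-q)\cdots(1-q^n)$.

**Corollary 1** ([FS], [CLM]). *We have*
$$
\chi_0(x,q)=\sum_{n\ge0}\frac{x^nq^{n^2}}{(q)_n},\qquad
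\chi_1(x,q)=x^{1/2}q^{1/4}\sum_{n\ge0}\frac{x^nq^{n^2+n}}{(q)_n},
$$
*and $\chi_0$ satisfies the Rogers–Ramanujan recursion*
$$
\chi_0(x,q)=\chi_0(xq,q)+xq\,\chi_0(xq^2,q).
$$

*Proof.* The bracket $[k_1,\dots,k_n]_j$ has charge $n+j/2$ and weight $(n+j/2)^2+\sum_ik_i$. Partitions with at most $n$ parts have generating function $1/(q)_n$, so the Lemma gives both sums. In particular, $\chi_1(x,q)=x^{1/2}q^{1/4}\chi_0(xq,q)$.

By (6), $e^{\alpha/2}$ changes the charge and weight $(c,w)$ to $(c+\frac12,\,w+c+\frac14)$. By (7), $o$ changes them to $(c+\frac12,\,w+\frac14)$. Exactness therefore gives
$$
\chi_0(x,q)=x^{-1/2}q^{-1/4}\chi_1(x,q)+x^{1/2}q^{1/4}\chi_1(xq,q).
$$
Substituting the expression for $\chi_1$ in terms of $\chi_0$ gives the recursion. ∎

In charge $n\ge1$, the exact sequence is thus a linear form of a classical fact. A partition with at most $n$ parts either has at most $n-1$ parts, or has a first column of height $n$ that can be removed. In generating functions,
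$$
\frac1{(q)_n}=\frac1{(q)_{n-1}}+\frac{q^n}{(q)_n}.
$$

**Corollary 2.** *Let $W_{\mathbb Z}(\Lambda_j)$ be the $\mathbb Z$-span of the vectors $x_\alpha(m_1)\cdots x_\alpha(m_n)v_j$. The brackets form a $\mathbb Z$-basis of $W_{\mathbb Z}(\Lambda_j)$. The sequence of the theorem restricts to a split exact sequence of these groups, with section*
$$
[k_1,\dots,k_n]_1\longmapsto[k_1+1,\dots,k_n+1]_0 .
$$

*Proof.* Since $D$ has integer coefficients, (5) shows that $W_{\mathbb Z}(\Lambda_j)$ lies in the $\mathbb Z$-span of the brackets.

For the reverse inclusion, let $\overline G$ be $G_j$ with its coefficients reduced modulo $W_{\mathbb Z}(\Lambda_j)$. Then $D\,\overline G=0$ by (5). The lexicographic order well-orders the monomials in $x_1,\dots,x_n$ and is compatible with multiplication. The least monomial of $D$ has coefficient $1$. If $\overline G$ were nonzero, its first nonzero coefficient would therefore also be a coefficient of $D\,\overline G$, which is impossible. So all brackets lie in $W_{\mathbb Z}(\Lambda_j)$.

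The remaining assertions follow from (6) and (7). ∎
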